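\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Hilbert's fourteenth problem for general matrix pencils and Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pencil of matrices $sA+tB$ defines a linear action $(w,u)\mapsto(w,u+sAw+tBw)$ of $\Ga^2$. Mukai and Castravet--Tevelev proved that the ring of invariants is finitely generated for a square pencil with distinct eigenvalues. We prove finite generation for a general pencil of any size, for every indecomposable pencil, and for every regular pencil in which each eigenvalue is semisimple or has a single Jordan block. When each eigenvalue has a single block, we compute the Hilbert series by the Verlinde formula.
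\end{abstract}

\maketitle

\section{Introduction}

Hilbert's fourteenth problem asks whether the invariants of a linear action of an algebraic group form a finitely generated ring. The answer is yes for the additive group $\Ga$, by Weitzenb\"ock's theorem (see \cite{Ses61}). Since Nagata's counterexample \cite{Nag59}, the problem has been to find good conditions on an action which force finite generation. Mukai calls this the metaproblem \cite{Muk}.

The best understood actions are those of \textbf{Nagata type}, where a subgroup of $\Ga^n$ acts on $\CC^{2n}$ by $(x_i,y_i)\mapsto(x_i,y_i+t_ix_i)$. For a three-dimensional subgroup the invariants need not be finitely generated \cite{Muk01}. For a general two-dimensional subgroup they are. Mukai proved this with moduli spaces of parabolic bundles on $\PP^1$ \cite{Muk05}, and Castravet and Tevelev found explicit generators \cite{CT06}. The Hilbert function is then given by the Verlinde formula (see \cite{SX10}). Very recently, Tevelev found a seven-dimensional representation of $\Ga^2$ whose invariants are not finitely generated, and proved finite generation in dimension at most five \cite{Tev26}.

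\subsection{The main results of the paper}

An action of Nagata type is \textbf{square-zero}: $(g-1)(h-1)=0$ for all group elements $g,h$. Tevelev's example is not. The square-zero representations of $\Ga^2$ are exactly those of the form
\begin{equation}\label{eqn:action}
(s,t)\cdot(w,u)=(w,\;u+sAw+tBw),\qquad (w,u)\in W\oplus U,
\end{equation}
for a \textbf{pencil} of linear maps $A,B:W\to U$. We write $R(A,B)$ for the ring of invariants.

\begin{question}\label{que:main}
For which pencils is $R(A,B)$ finitely generated?
\end{question}

By Kronecker's theorem, a pencil is the direct sum of a regular part and of singular blocks. After a linear change of $(s,t)$, the regular part is $(1,\Phi)$ for a square matrix $\Phi$. The singular blocks are the pencils $K_d$ of size $(d+1)\times d$ and their transposes $K_d^T$ (Section \ref{sec:prelim}). The theorem of Mukai and Castravet--Tevelev is the case where there are no singular blocks and $\Phi$ has distinct eigenvalues. Our first result allows Jordan blocks and singular blocks.

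\begin{theorem}\label{thm:main}
Let $(A,B)$ be a pencil with regular part $(1,\Phi)$ of size $n\ge0$. Assume the following.
\begin{enumerate}
\item Each eigenvalue of $\Phi$ has either a single Jordan block, or only blocks of size one.
\item There is an integer $m\ge2$ with $2m-1\ge n^2$ such that every singular block is $K_d$ or $K_d^T$ with $d\in\{0,m-1,m\}$.
\end{enumerate}
Then $R(A,B)$ is finitely generated.
\end{theorem}

Condition (2) holds automatically when there are no singular blocks.

\begin{corollary}\label{cor:main}
The ring $R(A,B)$ is finitely generated in each of the following cases.
\begin{enumerate}
\item The pencil is general, with $\dim W$ and $\dim U$ arbitrary.
\item The pencil is indecomposable.
\item The pencil is $(1,\Phi)$, with $\Phi$ outside a certain closed subset of $\End(W)$ of codimension at least four.
\end{enumerate}
\end{corollary}

Our second result says that no new invariants appear when eigenvalues collide into Jordan blocks. Let $R_{p,q}\subset R(1,\Phi)$ be the space of invariants of degree $p$ in $w$ and degree $q$ in $u$.

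\begin{theorem}\label{thm:verlinde}
Let $\Phi$ be an $n\times n$ matrix with a single Jordan block for each eigenvalue. Then $R_{p,q}=0$ for $p<q$. For $\ell\ge0$, with $\theta_k=k\pi/(\ell+2)$,
\[
\sum_{q\ge0}\dim R_{\ell+q,q}\;\tau^{\ell+2q}
=\frac{2}{\ell+2}\sum_{k=1}^{\ell+1}(-1)^{k+1}\sin^2\theta_k
\left(\frac{1-(-1)^k\tau^{\ell+2}}{1-2\tau\cos\theta_k+\tau^2}\right)^{n}.
\]
\end{theorem}

Finite generation and independence of $\Phi$ also hold for the groups $(\SL_a\times\SL_b)\ltimes\Ga^{2ab}$. There each eigenvalue may have up to $a+b-1$ Jordan blocks of arbitrary sizes (Theorem \ref{thm:quotient} and Proposition \ref{prop:constant}).

These results fall short of a complete answer to Question \ref{que:main}. We do not know whether $R(A,B)$ is finitely generated for every pencil. Remark \ref{rem:sharp} shows why our method stops where it does.

\subsection{Outline of the proof}

We write the ring of invariants as the coordinate ring of a quotient of an affine variety by a reductive group, and apply Hilbert's theorem. The group $\Ga^2$ is the unipotent radical of the automorphism group of $E=\cO\oplus\cO(-1)$ on $\PP^1$. The representation given by $(1,\Phi)$ is $\Hom(E,T)$, where $T$ is the torsion sheaf defined by $\Phi$.

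We replace $E$ by the pair of multiplication maps $H^0(E(m-1))\rightrightarrows H^0(E(m))$. Letting this pair vary freely, together with a homomorphism to $T$, gives an affine scheme $\cY$. The main step is a dimension count. It shows that for large $m$ the scheme $\cY$ is a normal complete intersection, and that the pairs not isomorphic to the original one occur only in codimension at least two.

Enlarging a unipotent group to a reductive one across a boundary of codimension two is the method of Seshadri \cite{Ses61} and Grosshans \cite{Gro97}. Encoding a sheaf by the sections of two twists is due to Str{\o}mme on $\PP^1$ \cite{Str87}, and to \'Alvarez-C\'onsul and King in general \cite{AK07}. The use of an auxiliary normal complete intersection follows Kraft and Procesi \cite{KP79}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} collects facts about pencils and introduces the groups. In Section \ref{sec:quotient} we study $\cY$. Section \ref{sec:fg} contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section \ref{sec:hilbert} the proof of Theorem \ref{thm:verlinde}.

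\subsection*{Notation and conventions}

The ground field is $\CC$. We write $\CC[Z]$ for the ring of regular functions on $Z$. The space of polynomials in $z$ of degree at most $d$ is $P_d$, with $P_d=0$ for $d<0$.

\section{Preliminaries on pencils}\label{sec:prelim}

\subsection{Kronecker's normal form}

A morphism from a pencil $A,B:W\to U$ to a pencil $A',B':W'\to U'$ is a pair of linear maps $f_1:W\to W'$ and $f_0:U\to U'$ with $f_0A=A'f_1$ and $f_0B=B'f_1$. A pencil is \textbf{regular} if some linear combination of $A$ and $B$ is invertible. Let $K_d$ be the pencil $P_{d-1}\rightrightarrows P_d$ given by the inclusion and by multiplication by $z$.

Kronecker's theorem states that every pencil is a direct sum of a regular pencil and of copies of the $K_d$ and $K_d^T$ with $d\ge0$ \cite[Chapter XII]{Gan59}. Under \eqref{eqn:action}, direct sums of pencils give direct sums of representations, and transposition gives the dual representation. The blocks $K_0$ and $K_0^T$ give the trivial representation.

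A morphism $K_d\to K_e$ commutes with multiplication by $z$, so it is multiplication by the polynomial $f_0(1)$. Hence
\begin{equation}\label{eqn:hom}
\Hom(K_d,K_e)=P_{e-d}.
\end{equation}

\begin{lemma}\label{lem:open}
For $d,a,b\ge0$, the pencil $K_{d+1}^{\oplus a}\oplus K_d^{\oplus b}$ has an open $\GL(W)\times\GL(U)$-orbit in $\Hom(W,U)^2$.
\end{lemma}

\begin{proof}
By \eqref{eqn:hom}, the stabilizer has dimension $a^2+b^2+2ab=(\dim U-\dim W)^2$. So the orbit has dimension $2\dim W\dim U$.
\end{proof}

\subsection{The groups}

Fix $a,b\ge1$ and $m\ge2$, and put $r=a+b$. Let
\[
F_1=P_{m-1}^{\,a}\oplus P_{m-2}^{\,b},\qquad F_0=P_m^{\,a}\oplus P_{m-1}^{\,b},\qquad N=\dim F_1,
\]
so that $\dim F_0=N+r$. Let $\Rep=\Hom(F_1,F_0)^2$, and let $\xi\in\Rep$ be the pencil $K_m^{\oplus a}\oplus K_{m-1}^{\oplus b}$. Put
\[
\widehat H=\GL(F_1)\times\GL(F_0),\qquad H=\SL(F_1)\times\SL(F_0).
\]
By \eqref{eqn:hom}, the stabilizer $\widehat\Gamma\subset\widehat H$ of $\xi$ consists of the maps
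\begin{equation}\label{eqn:stab}
(p,q)\mapsto(\alpha p+\gamma q,\;\beta q),
\end{equation}
where $\alpha\in\GL_a$, $\beta\in\GL_b$, and $\gamma$ is an $a\times b$ matrix with entries in $P_1$. Let
\[
\Gamma=(\SL_a\times\SL_b)\ltimes\Ga^{2ab}
\]
be the subgroup where $\det\alpha=\det\beta=1$.

\begin{lemma}\label{lem:orbit}
We have $H\cap\widehat\Gamma=\Gamma$ and $\widehat H=H\widehat\Gamma$. The orbit $\Omega=H\xi\cong H/\Gamma$ is open in $\Rep$, and its complement has codimension at least two.
\end{lemma}

\begin{proof}
Put $x=\det\alpha$ and $y=\det\beta$. The determinants of \eqref{eqn:stab} on $F_1$ and $F_0$ are $x^my^{m-1}$ and $x^{m+1}y^m$. Since $m^2-(m-1)(m+1)=1$, these two monomials define an automorphism of $(\CC^*)^2$. This proves the first sentence.

It follows that $\Omega=\widehat H\xi$, which is open by Lemma \ref{lem:open}. Suppose that its complement contained a hypersurface. The equation of that hypersurface would pull back to a nonconstant unit on $H$. But a connected semisimple group has only constant units.
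\end{proof}

\section{The ring of invariants as a reductive quotient}\label{sec:quotient}

\subsection{The scheme $\cY$}

Let $\Phi$ be an endomorphism of an $n$-dimensional space $W$. Define the closed subscheme
\[
\cY=\{(X,Y,f)\in\Rep\times\Hom(F_0,W)\;|\;fY=\Phi fX\}.
\]
The group $\widehat H$ acts on $\cY$, and the projection $\pi:\cY\to\Rep$ is equivariant.

The fiber $V=\pi^{-1}(\xi)$ consists of the maps $f$ with $f(zv)=\Phi f(v)$ for all $v\in F_1$. These are the maps
\[
f(p,q)=\sum_{i=1}^a p_i(\Phi)w_i+\sum_{j=1}^b q_j(\Phi)u_j,\qquad w_i,u_j\in W.
\]
So $V=W^a\oplus W^b$, and as a $\widehat\Gamma$-module it does not depend on $m$.

When $a=b=1$ we have $\Gamma=\Ga^2$. The element $\gamma=s+tz$ acts on $V$ by $(w,u)\mapsto(w,u-sw-t\Phi w)$. After replacing $w$ by $-w$, this is the representation \eqref{eqn:action} of the pencil $(1,\Phi)$.

For the rest of this section we assume:
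\begin{equation}\label{eqn:hyp}
N\ge n^2,\quad\text{and}\quad\dim\ker(\Phi-\lambda)\le r-1\ \text{ for all }\lambda\in\CC.
\end{equation}
Let $\cY_0\subset\cY$ be the open subscheme where $f$ is surjective.

\begin{proposition}\label{prop:ci}
The scheme $\cY$ is a normal irreducible complete intersection of codimension $nN$. The complement of $\cY_0$ has codimension at least two.
\end{proposition}

\begin{proof}
The scheme $\cY$ is defined by $nN$ equations. So every irreducible component has dimension at least
\[
\delta=2N(N+r)+(N+r)n-nN=2N(N+r)+rn.
\]
We project $\cY$ to the factor $\Hom(F_0,W)$. The fiber over $f$ is $\Hom(F_1,L_f)$, where
\[
L_f=\{(v,v')\in F_0\oplus F_0\;|\;fv'=\Phi fv\}.
\]
If $S$ is the image of $f$, then $L_f$ has codimension $\dim(S+\Phi S)$ in $F_0\oplus F_0$.

For $0\le c'\le c\le n$, let $\Sigma_{c,c'}$ be the variety of subspaces $S\subset W$ such that $S$ has codimension $c$ and $S+\Phi S$ has codimension $c'$. If it is nonempty, the corresponding stratum of $\cY$ has dimension
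\begin{multline}\label{eqn:stratum}
\dim\Sigma_{c,c'}+(N+r)(n-c)+N\bigl(2(N+r)-n+c'\bigr)\\
=\delta+\dim\Sigma_{c,c'}-rc-N(c-c').
\end{multline}

The stratum with $c=0$ is $\cY_0$. On it the equations are linear in $(X,Y)$ and of maximal rank. So $\cY_0$ is a vector bundle over the variety of surjective maps. In particular it is smooth and irreducible of dimension $\delta$.

Suppose that $c>c'$. Then $\dim\Sigma_{c,c'}\le c(n-c)\le N$, so \eqref{eqn:stratum} is at most $\delta-rc\le\delta-2$.

Suppose that $c=c'>0$, so that $S$ is $\Phi$-invariant. There is a chain
\[
W=S_0\supset S_1\supset\dots\supset S_c=S
\]
of invariant subspaces, each a hyperplane in the previous one. The hyperplane $S_{i+1}$ contains $(\Phi-\lambda)S_i$ for some eigenvalue $\lambda$. By \eqref{eqn:hyp},
\[
\dim S_i/(\Phi-\lambda)S_i=\dim\bigl(S_i\cap\ker(\Phi-\lambda)\bigr)\le r-1.
\]
So once $S_i$ is chosen, $S_{i+1}$ depends on at most $r-2$ parameters. Thus $\dim\Sigma_{c,c}\le c(r-2)$, and \eqref{eqn:stratum} is at most $\delta-2c$.

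We have shown that $\dim(\cY\setminus\cY_0)\le\delta-2$. Therefore $\cY$ is irreducible of dimension $\delta$. It is a complete intersection, hence Cohen--Macaulay, and it is smooth in codimension one. By Serre's criterion it is normal.
\end{proof}

\subsection{The boundary}

\begin{proposition}\label{prop:boundary}
The complement of $\pi^{-1}(\Omega)$ in $\cY$ has codimension at least two.
\end{proposition}

\begin{proof}
For an eigenvalue $\lambda$ of $\Phi$, let $\Delta_\lambda\subset\Rep$ be the closed set where $Y-\lambda X$ is not injective. Let $\Delta$ be the union of the $\Delta_\lambda$.

First let $(X,Y)\notin\Delta$, and consider the linear map
\[
\Hom(F_0,W)\to\Hom(F_1,W),\qquad f\mapsto fY-\Phi fX.
\]
A complete $\Phi$-invariant flag in $W$ filters both sides. On each graded piece the map is the transpose of some $Y-\lambda X$, so it is surjective. Hence $\pi$ is a vector bundle over $\Rep\setminus\Delta$. By Lemma \ref{lem:orbit}, the assertion holds over this open set.

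By Proposition \ref{prop:ci}, it remains to show that $\cY_0\cap\pi^{-1}(\Delta_\lambda)$ has codimension at least two in $\cY_0$. Fix a surjective $f$ and put
\[
L_{f,\lambda}=\{(v,\lambda v)\;|\;v\in F_0,\ fv\in\ker(\Phi-\lambda)\}\subset L_f.
\]
We have $\dim L_f=2(N+r)-n$ and $\dim L_{f,\lambda}\le(N+r-n)+(r-1)$. So $L_{f,\lambda}$ has codimension at least $N+1$ in $L_f$.

A point $(X,Y)\in\Hom(F_1,L_f)$ lies in $\Delta_\lambda$ exactly when it maps some line of $F_1$ into $L_{f,\lambda}$. For a fixed line, this imposes at least $N+1$ independent linear conditions. The lines form a $\PP^{N-1}$. So the locus has codimension at least two in every fiber $\Hom(F_1,L_f)$.
\end{proof}

\begin{theorem}\label{thm:quotient}
Assume \eqref{eqn:hyp}. For every affine $H$-variety $Z$, restriction to the fiber over $\xi$ is an isomorphism
\[
\CC[\cY\times Z]^H\cong\CC[V\times Z]^\Gamma.
\]
In particular, $\CC[V\times Z]^\Gamma$ is finitely generated.
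\end{theorem}

\begin{proof}
Since $\cY$ is normal, Proposition \ref{prop:boundary} gives $\CC[\pi^{-1}(\Omega)]=\CC[\cY]$. Tensoring with $\CC[Z]$ gives $\CC[\pi^{-1}(\Omega)\times Z]=\CC[\cY\times Z]$.

The variety $\pi^{-1}(\Omega)\times Z$ maps equivariantly to $H/\Gamma$ with fiber $V\times Z$. So it is the associated bundle $H\times^\Gamma(V\times Z)$. The $H$-invariant functions on this bundle are the $\Gamma$-invariant functions on the fiber. Finally, $H$ is reductive and $\cY\times Z$ is affine, so Hilbert's theorem gives finite generation.
\end{proof}

\section{Finite generation}\label{sec:fg}

In this section $a=b=1$, so $\Gamma=\Ga^2$ and $N=2m-1$. The second condition in \eqref{eqn:hyp} says that each eigenvalue of $\Phi$ has a single Jordan block.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eqn:stab}, the $H$-modules $F_0$ and $F_1$ restrict to the representations of $\Gamma$ given by $K_m$ and $K_{m-1}$. By condition (2), the singular part of our representation is therefore the restriction of an $H$-module $Z$. This $Z$ is a sum of copies of $F_0$, $F_1$, their duals, and the trivial module. If every eigenvalue of $\Phi$ has a single Jordan block, Theorem \ref{thm:quotient} finishes the proof.

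In general, condition (1) lets us write
\[
\Phi=\Phi'\oplus\lambda_1I_{b_1}\oplus\dots\oplus\lambda_kI_{b_k},\qquad b_i\ge2,
\]
where $\overline\Phi=\Phi'\oplus\mathrm{diag}(\lambda_1,\dots,\lambda_k)$ has a single Jordan block for each eigenvalue. Let $\overline R$ be the ring of invariants obtained by replacing $\Phi$ with $\overline\Phi$. It is finitely generated by the first paragraph.

The group $M=\prod_i\GL_{b_i}$ commutes with $\Gamma$, so it acts on $R=R(A,B)$. Let $M^+$ be a maximal unipotent subgroup of $M$. Consider the summand $\CC^{b_i}\oplus\CC^{b_i}$ belonging to $\lambda_i$, with coordinates $x_1,\dots,x_{b_i},y_1,\dots,y_{b_i}$. By the Cauchy formula, its $M^+$-invariants form the polynomial ring
\[
\CC[x_1,y_1,\epsilon_i],\qquad \epsilon_i=x_1y_2-x_2y_1,
\]
for a suitable choice of $M^+$. The group $\Gamma$ acts on this summand by $y_j\mapsto y_j+(s+t\lambda_i)x_j$, so it fixes $\epsilon_i$. Therefore
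\[
R^{M^+}=\overline R[\epsilon_1,\dots,\epsilon_k],
\]
and this ring is finitely generated.

Choose finitely many generators of $R^{M^+}$. They span a finite-dimensional $M$-module. The subalgebra generated by this module is $M$-stable and contains every highest weight vector of $R$. So it equals $R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) A general square pencil is regular with distinct eigenvalues. Suppose that $\dim U-\dim W=e>0$. Write $\dim W=de+e'$ with $0\le e'<e$. By Lemma \ref{lem:open}, a general pencil is isomorphic to $K_{d+1}^{\oplus e'}\oplus K_d^{\oplus(e-e')}$. Theorem \ref{thm:main} applies with $n=0$ and $m=\max(d+1,2)$. The case $\dim U<\dim W$ is the transpose.

(2) An indecomposable pencil is a single Jordan block, or $K_d$, or $K_d^T$.

(3) Suppose that $\Phi$ violates condition (1) of Theorem \ref{thm:main}. Then some eigenvalue has blocks of sizes $k_1\ge k_2\ge\cdots$ with $k_1\ge2$ and $k_2\ge1$. This eigenvalue contributes $\sum_i(2i-1)k_i\ge5$ to the dimension of the centralizer of $\Phi$, and every other eigenvalue contributes at least one. Each eigenvalue accounts for one parameter. So the matrices of this Jordan type form a set of codimension at least four, and there are finitely many types.
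\end{proof}

\section{Conformal blocks and the Hilbert series}\label{sec:hilbert}

\subsection{Independence of $\Phi$}

In this subsection $a$ and $b$ are again arbitrary. We grade $\CC[V]^\Gamma$ by the degrees in $W^a$ and $W^b$.

\begin{proposition}\label{prop:constant}
The bigraded Hilbert series of $\CC[V]^\Gamma$ is the same for all $\Phi\in\End(W)$ which have at most $a+b-1$ Jordan blocks for each eigenvalue.
\end{proposition}

\begin{proof}
Choose $m$ with $N\ge n^2$. The bigraded pieces of $\CC[V]^\Gamma$ are the weight spaces of the torus $\widehat\Gamma/\Gamma$. By Lemma \ref{lem:orbit}, this torus equals $\widehat H/H$. So by Theorem \ref{thm:quotient}, each piece is the space of semi-invariants in $\CC[\cY]$ for a character $\chi$ of $\widehat H$. The character depends on the bidegree but not on $\Phi$.

By Proposition \ref{prop:ci}, the Koszul complex with terms
\[
{\textstyle\bigwedge^{j}}\,\Hom(F_1,W)^*\otimes\CC[\Rep\times\Hom(F_0,W)]
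\]
is an $\widehat H$-equivariant resolution of $\CC[\cY]$. Taking semi-invariants of weight $\chi$ is exact, because $\widehat H$ is reductive.

For fixed $j$, the restriction of $\chi$ to the center of $\widehat H$ determines the degrees in $(X,Y)$ and in $f$. So each term has a finite-dimensional space of semi-invariants. The dimension we want is the alternating sum of their dimensions. It does not depend on $\Phi$, since $\Phi$ enters only through the differentials.
\end{proof}

\subsection{The Verlinde formula}

Let $V_d$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $d$. Let $e_i$ be the raising operator acting on the $i$-th factor of $V_{d_1}\otimes\dots\otimes V_{d_n}$. We use the following known result.

\begin{theorem}[\cite{FSV94,Bea96}]\label{thm:blocks}
Let $z_1,\dots,z_n\in\CC$ be distinct, and let $0\le d_1,\dots,d_{n+1}\le\ell$. Consider the vectors of weight $d_{n+1}$ in $V_{d_1}\otimes\dots\otimes V_{d_n}$ which are killed by $\sum e_i$ and by $(\sum z_ie_i)^{\ell-d_{n+1}+1}$. They form the space of conformal blocks of level $\ell$ with weights $d_1,\dots,d_{n+1}$ at $z_1,\dots,z_n,\infty$. Its dimension is
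\[
\frac{2}{\ell+2}\sum_{k=1}^{\ell+1}\sin^2\theta_k\prod_{i=1}^{n+1}\frac{\sin\bigl((d_i+1)\theta_k\bigr)}{\sin\theta_k},
\qquad\theta_k=\frac{k\pi}{\ell+2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:verlinde}]
By Proposition \ref{prop:constant} with $a=b=1$, we may assume that $\Phi=\mathrm{diag}(z_1,\dots,z_n)$ with the $z_i$ distinct. This case is known (see \cite{SX10}), and we include the computation in our notation.

Let $x_i$ and $y_i$ be the coordinates of $w$ and $u$. The polynomials of degree $d_i$ in $(x_i,y_i)$ form the module $V_{d_1}\otimes\dots\otimes V_{d_n}$, with $e_i=x_i\,\partial/\partial y_i$. A polynomial of bidegree $(p,q)$ has weight $\ell=p-q$. It is invariant exactly when it is killed by $\sum e_i$ and $\sum z_ie_i$. In particular, $\ell\ge0$ for every nonzero invariant.

We claim that a nonzero invariant $v$ has $d_i\le\ell$ for all $i$. By symmetry take $i=1$. Write $v=\sum_jx_1^{d_1-j}y_1^jv_j$, where the $v_j$ involve only the other variables. The equation $(\sum e_i)v=0$ gives
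\[
(j+1)v_{j+1}=-\sum_{i>1}e_iv_j,
\]
so $v_0\ne0$. Moreover, $v_0$ is killed by $\sum_{i>1}(z_i-z_1)e_i$. This is the raising operator of an $\mathfrak{sl}_2$-action with the same weights. So the weight $\ell-d_1$ of $v_0$ is nonnegative, as claimed.

Now apply Theorem \ref{thm:blocks} with $d_{n+1}=\ell$. Put $U_d=\sin((d+1)\theta_k)/\sin\theta_k$. Then
\[
U_\ell=(-1)^{k+1},\qquad U_{\ell+1}=0,\qquad U_{d+1}=2\cos\theta_k\,U_d-U_{d-1}.
\]
It follows that
\[
\sum_{d=0}^{\ell}U_d\,\tau^d=\frac{1-(-1)^k\tau^{\ell+2}}{1-2\tau\cos\theta_k+\tau^2}.
\]
Multiply the formula of Theorem \ref{thm:blocks} by $\tau^{d_1+\dots+d_n}=\tau^{p+q}$, and sum over $0\le d_1,\dots,d_n\le\ell$. This gives the stated series.
\end{proof}

\begin{remark}\label{rem:sharp}
For $\ell=0$ the series in Theorem \ref{thm:verlinde} equals $1$. For $\ell=1$ it equals $\frac12\bigl((1+\tau)^n-(1-\tau)^n\bigr)$, which matches the $2^{n-1}$ generators of \cite{CT06}.

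Suppose that an eigenvalue $\lambda$ has at least two Jordan blocks. Then the coordinates of $w\wedge u$ in $\bigwedge^2\bigl(W/(\Phi-\lambda)W\bigr)$ are nonconstant invariants with $\ell=0$. So the formula of Theorem \ref{thm:verlinde} holds only under its stated hypothesis. The smallest regular pencil not covered by Theorem \ref{thm:main} has blocks of sizes two and one with the same eigenvalue.
\end{remark}

\begin{thebibliography}{Muk05}

\bibitem[AK07]{AK07} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. 168 (2007).

\bibitem[Bea96]{Bea96} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996).

\bibitem[CT06]{CT06} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. 142 (2006).

\bibitem[FSV94]{FSV94} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. I}, Comm. Math. Phys. 163 (1994).

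\bibitem[Gan59]{Gan59} F. R. Gantmacher, \emph{The theory of matrices}, vol. 2, Chelsea, 1959.

\bibitem[Gro97]{Gro97} F. D. Grosshans, \emph{Algebraic homogeneous spaces and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[KP79]{KP79} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. 53 (1979).

\bibitem[Muk01]{Muk01} S. Mukai, \emph{Counterexample to Hilbert's fourteenth problem for the 3-dimensional additive group}, RIMS preprint 1343 (2001).

\bibitem[Muk05]{Muk05} S. Mukai, \emph{Finite generation of the Nagata invariant rings in A-D-E cases}, RIMS preprint 1502 (2005).

\bibitem[Muk]{Muk} S. Mukai, \emph{Finite and infinite generation of the Nagata invariant rings}, preprint.

\bibitem[Nag59]{Nag59} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. 81 (1959).

\bibitem[Ses61]{Ses61} C. S. Seshadri, \emph{On a theorem of Weitzenb\"ock in invariant theory}, J. Math. Kyoto Univ. 1 (1961/62).

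\bibitem[Str87]{Str87} S. A. Str{\o}mme, \emph{On parametrized rational curves in Grassmann varieties}, in Space curves, Lecture Notes in Math. 1266, Springer, 1987.

\bibitem[SX10]{SX10} B. Sturmfels and Z. Xu, \emph{Sagbi bases of Cox--Nagata rings}, J. Eur. Math. Soc. 12 (2010).

\bibitem[Tev26]{Tev26} J. Tevelev, \emph{Hilbert's 14th problem for $\Ga\times\Ga$}, arXiv:2612.09366 (2026).

\end{thebibliography}

\end{document}
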